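\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Autgr}{\operatorname{Aut}_{\mathrm{gr}}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\title[Rigidity of quantum matrices]{When every automorphism of a multiparameter quantum matrix algebra is graded}
\author{Claude}
\date{Autonomous unpublished manuscript}
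\subjclass[2020]{Primary 16W20; Secondary 16T20, 16S36, 13F60}
\keywords{Multiparameter quantum matrix algebra, automorphism group, root of unity, additive action}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for $\mathcal O_{\lambda,\mathbf p}(M_n(\kk))$ to have a nongraded automorphism. It applies to every field, every $n\ge2$, every $\mathbf p$ and every $\lambda\ne1$, and it is a system of linear inequalities on an explicit lattice. In particular, all automorphisms are graded whenever $\lambda$ is not a root of unity, with no saturation or torsion hypothesis. Combined with Jin's classification of the graded automorphisms, this gives the full automorphism group in every case in which it preserves the grading.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$, an integer $n\ge2$, a scalar $\lambda\in\kk^*$ different from $1$, and scalars $p_{ij}\in\kk^*$ with $p_{ii}=p_{ij}p_{ji}=1$. The algebra $A=\mathcal O_{\lambda,\mathbf p}(M_n(\kk))$ of Artin, Schelter and Tate \cite{AST} has generators $x_{ij}$ of degree one, $1\le i,j\le n$, and relations
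\begin{equation}\label{eq:rel}
x_{lm}x_{ij}=
\begin{cases}
p_{li}p_{jm}x_{ij}x_{lm}+(\lambda-1)p_{li}x_{im}x_{lj},&l>i,\ m>j,\\
\lambda p_{li}p_{jm}x_{ij}x_{lm},&l>i,\ m\le j,\\
p_{jm}x_{ij}x_{lm},&l=i,\ m>j.
\end{cases}
\end{equation}
Let $\HH$ be the group of torus automorphisms $x_{ij}\mapsto a_ib_jx_{ij}$. Put $\bar i=n+1-i$, $\tau(x_{ij})=x_{ji}$ and $\sigma(x_{ij})=x_{\bar i,\bar j}$. Jin \cite[Theorem~1.1]{Jin} recently showed that the group of graded automorphisms is
\begin{equation}\label{eq:jin}
\Autgr(A)=
\begin{cases}
\HH\rtimes\langle\tau\rangle,&\lambda p_{ij}^2=1\text{ for all }i>j,\\
\HH\rtimes\langle\sigma\rangle,&\lambda=-1\text{ and }p_{ij}=p_{\bar i,\bar j}\text{ for all }i>j,\\
\HH,&\text{otherwise}.
\end{cases}
\end{equation}

For which parameters is \eqref{eq:jin} the whole of $\Aut(A)$? For the one-parameter algebra ($\lambda=q^{-2}$ and $p_{ij}=q$ for $i>j$) with $q$ not a root of unity, this is always so. That was conjectured by Launois and Lenagan \cite{LL}, following the case $n=2$ in \cite{AC}, and proved by Yakimov \cite{Y1,Y2}. From the rigidity theorem of Goodearl and Yakimov \cite{GY1}, Jin deduced the same conclusion when $\lambda$ is not a root of unity and the presentation is saturated, for instance when the parameters generate a torsion-free group \cite[Section~6]{Jin}. At roots of unity, Gaddis and Lamkin \cite{GL} found nongraded automorphisms of the one-parameter algebra. They also proved that there are none for a PI algebra with $n=2$ whose center is a polynomial ring.

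We answer the question for all parameters. Let $E_{ij}$ be the standard basis of $\Z^{n\times n}$, and define an alternating bicharacter on this lattice by
\[
\Omega(E_{lm},E_{ij})=p_{li}p_{jm}\lambda^{[l>i,\ m\le j]-[l<i,\ m\ge j]},
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. These are the coefficients of $x_{ij}x_{lm}$ in \eqref{eq:rel}. Put
\[
L=\{u\in\Z^{n\times n}:\Omega(u,\cdot)=1\}.
\]
Saturation means that $\Z^{n\times n}/L$ is torsion-free. Let $\ell$ be the order of $\lambda$, with $\ell=0$ if $\lambda$ is not a root of unity.

\begin{definition*}
Suppose $\ell>0$. The \emph{guard cells} of a cell $(r,c)$ are those of the following cells that lie in the $n\times n$ square:
\[
(r+i,\,c+i-1),\ i\ge1,\quad\text{if }c>1;\qquad (r-i,\,c-i+1),\ i\ge1,\quad\text{if }c<n.
\]
A matrix $u\in\Z^{n\times n}$ is \emph{row-admissible at $(r,c)$} if $u_{rc}=-1$, all other entries are nonnegative, and the entries in the guard cells are at least $\ell$. It is \emph{admissible} if it or its transpose is row-admissible at some cell.
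\end{definition*}

\begin{theorem}\label{thm:main}
The algebra $A$ has a nongraded automorphism if and only if $\lambda$ is a root of unity and $L$ contains an admissible matrix. In all other cases $\Aut(A)$ is the group \eqref{eq:jin}.
\end{theorem}

Thus, if $\lambda$ is not a root of unity, then for every $\mathbf p$
\[
\Aut(A)=
\begin{cases}
\HH\rtimes\langle\tau\rangle,&\lambda p_{ij}^2=1\text{ for all }i>j,\\
\HH,&\text{otherwise}.
\end{cases}
\]
If all parameters are roots of unity, the condition says that some element of $L$ has an entry prime to $\ell$. For $n=2$ it says that $p_{21}$ has finite order $N$ and $\lambda p_{21}=p_{21}^{\,j}$ with $j^2\equiv1\pmod N$. These specializations are proved in Section~\ref{sec:special}. When nongraded automorphisms exist we construct some of them, but we do not find generators of $\Aut(A)$.

The proof embeds $A$ in the quantum tori constructed in Section~\ref{sec:clusters}. In Section~\ref{sec:roots} we degenerate a nongraded automorphism to an action of the additive group, and then to an element of $L$. This settles the case $\ell=0$. Section~\ref{sec:necessity} proves that admissibility is necessary, and Section~\ref{sec:construction} that it is sufficient.

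Several ideas are borrowed. Studying automorphisms through extremal terms in a quantum torus is Yakimov's method \cite{Y1}. The degeneration to homogeneous additive actions follows commutative arguments in \cite{AG,DHM,FZ}, and the resulting vectors are analogues of Demazure roots \cite{Dem}. For PI quantum affine spaces, a criterion in terms of monomials with one exponent $-1$ is due to Ceken, Palmieri, Wang and Zhang \cite{CPWZ}; Example~\ref{ex:mixed} shows that such a criterion alone fails for $A$. Our clusters are instances of those in \cite{GY2,Scott}, and reading off an exponent by conjugation comes from \cite{BZ}. We prove what we need about clusters directly, since $\lambda$ may be a root of unity.

\section{Preliminaries}

\subsection{Leading exponents and weights}
A \emph{rectangle} is the subalgebra generated by the $x_{ij}$ in given nonempty sets of rows and columns. When working inside a rectangle we number its rows and columns consecutively. A \emph{diagonal} consists of all its cells $(i,j)$ with a given value of $j-i$. Every rectangle is a noetherian domain with a basis of ordered monomials $x^u$ \cite{AST}.

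Order exponents lexicographically, reading the cells row by row, and let $\lt(b)$ be the largest exponent occurring in $b\ne0$. By \eqref{eq:rel}, $\lt(ab)=\lt(a)+\lt(b)$, and the leading coefficients of $ab$ and $ba$ have ratio $\Omega(\lt a,\lt b)$. The map $\lt$ extends to the quotient division ring. We say that $a$ and $b$ \emph{quasi-commute} if $ab\in\kk^*ba$; the scalar is then $\Omega(\lt a,\lt b)$.

The \emph{weight} $\wt(u)=(\alpha,\beta)$ of an integer matrix is the pair formed by its row sums and its column sums, and $|u|$ is the sum of its entries. Weights grade $A$. In any rectangle, the lattice $K$ of matrices of weight zero has the basis $\theta_{ij}=E_{ij}+E_{i+1,j+1}-E_{i+1,j}-E_{i,j+1}$. For $u$ supported in that rectangle, the definition of $\Omega$ gives
\begin{equation}\label{eq:cross}
\Omega(u,\theta_{ij})=\lambda^{u_{ij}-u_{i+1,j+1}}.
\end{equation}

Put $\pi_i(\alpha)=\prod_lp_{li}^{\alpha_l}$. Let $W\subseteq\Q^n$ be the span of the $\alpha\in\Z^n$ such that $\pi_i(\alpha)=1$ for all $i$. If $n=2$ and $W\ne0$, then $p_{21}$ is a root of unity and $W=\Q^2$.

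\begin{lemma}\label{lem:L}
{\rm(1)} Each $u\in L$ is constant modulo $\ell$ along diagonals, and $L\cap K=\ell K$.

{\rm(2)} Let $\ell>0$. If $u\in L$ and $|u|\ne0$, then $\wt(u)\in W\times W$. Conversely, an integer matrix with weight in $W\times W$ has a positive multiple in $L$.

{\rm(3)} If $u\in L$ has weight $(\alpha,\alpha)$, then $u_{12}+u_{1n}\equiv0\pmod\ell$.
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:cross}, since the differences $u_{ij}-u_{i+1,j+1}$ can be prescribed arbitrarily. For $u$ of weight $(\alpha,\beta)$ we have
\[
\Omega(u,E_{ij})=\pi_i(\alpha)\pi_j(\beta)^{-1}\lambda^{\nu_{ij}},\qquad
\nu_{ij}=\sum_{l>i,\,m\le j}u_{lm}-\sum_{l<i,\,m\ge j}u_{lm}.
\]
This gives the converse in (2). If $u\in L$, then all $\pi_i(\alpha)^\ell$ and $\pi_j(\beta)^\ell$ equal one scalar. Since $\prod_i\pi_i(\alpha)^{\alpha_i}=1$, its $|u|$-th power is $1$. This proves (2).

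In (3) we have $\nu_{11}\equiv\nu_{12}+\nu_{21}\equiv0$, and $\nu_{12}+\nu_{21}-2\nu_{11}=\alpha_2-\alpha_1-u_{12}-u_{21}$. By (1), $\alpha_2-\alpha_1\equiv u_{21}-u_{1n}$.
\end{proof}

\begin{lemma}\label{lem:coprime}
Let $B$ be a rectangle, and let $m_1,m_2\in B$ be nonzero elements whose leading exponents have disjoint supports. If a fraction $\kappa$ of $B$ satisfies $\kappa m_1,\kappa m_2\in B$, then $\kappa\in B$.
\end{lemma}

\begin{proof}
If $\kappa\ne0$, then $\lt(\kappa)+\lt(m_i)\ge0$ entrywise for $i=1,2$, so $\lt(\kappa)\ge0$. Subtracting a suitable multiple of $x^{\lt\kappa}$ preserves the hypothesis and lowers $\lt(\kappa m_1)$. This process terminates.
\end{proof}

\subsection{Quantum minors}
The minor on rows $i_1<\dots<i_k$ and columns $j_1<\dots<j_k$ is
\[
\sum_{w\in S_k}\Big(\prod_{a<b,\ w(a)>w(b)}(-p_{j_{w(a)},j_{w(b)}})\Big)x_{i_1,j_{w(1)}}\cdots x_{i_k,j_{w(k)}}.
\]
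Its leading exponent is $\sum_aE_{i_aj_a}$. For a minor $G$, write $G_{r;j}$ for the minor obtained by omitting row $r$ and column $j$. The empty minor is $1$. We use three standard facts.

\begin{enumerate}
\item[(M1)] A minor on consecutive rows and columns of a rectangle quasi-commutes with every generator of the rectangle that is neither strictly northwest nor strictly southeast of its block.
\item[(M2)] For each row $r$ of $G$, the minor $G$ is a linear combination of the $G_{r;j}x_{rj}$ with nonzero coefficients, and also of the $x_{rj}G_{r;j}$. The same holds for columns.
\item[(M3)] For distinct rows $r,s$ and distinct columns $j,j'$ of $G$, the products $G_{r;j}G_{s;j'}$, $G_{r;j'}G_{s;j}$ and $G\,G_{rs;jj'}$ satisfy a linear relation with nonzero coefficients.
\end{enumerate}
For the one-parameter algebra, with any $q\ne0$, see \cite[Chapter~4]{PW} and \cite{Scott} for (M1) and (M2). The identity (M3) results from applying the antipode to an expansion of a $2\times2$ minor, since the antipode of a minor is a nonzero multiple of the complementary transposed minor divided by the determinant \cite[Lemma~4.1]{KLR}. After adjoining $\lambda^{1/2}$, the algebra $A$ is a twist of the one-parameter algebra by a cocycle on the weights \cite{AST}. Twisting changes these identities only by nonzero scalars.

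A minor is \emph{frozen} in a rectangle if its leading exponent is the indicator of an entire diagonal, which we call its diagonal. By (M1) and \eqref{eq:cross}, a frozen minor is normal in the rectangle, and conjugation by it is a torus automorphism. We write $f_k$ for the frozen minor of size $k$ in the upper right corner of $A$, and $D=f_n$.

Suppose $\ell>0$. Moving the $k$-th power of a generator past another generator produces a correction term divisible by $1+\lambda+\dots+\lambda^{k-1}$, so $x_{ij}^\ell$ quasi-commutes with all generators. Hence every nonnegative $u\in L$ is the leading exponent of a central homogeneous element, namely a product of frozen minors and of elements $x_{ij}^\ell$.

\subsection{Standard isomorphisms}
Transposition, reversal of all indices, and their composite are graded isomorphisms from $A$ to algebras of the same family with parameter $\lambda^{\pm1}$; see \cite[Section~2.3]{Jin}. They transform $L$ accordingly and preserve admissibility. Reversal also preserves row-admissibility. We shall also use the decomposition \cite[(6.1)]{Jin}: every automorphism of $A$ is the product of a graded automorphism and a \emph{unipotent} one, that is, one with $\phi(x_{ij})-x_{ij}\in A_{\ge2}$ for all $i,j$.

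\section{Clusters of minors}\label{sec:clusters}

A \emph{cluster} of a rectangle $B$ is a set $\Y$ of pairwise quasi-commuting minors such that:
\begin{itemize}
\item $\Y$ contains the frozen minors, and $\lt(\Y)$ is a basis of the exponent lattice;
\item every element of $B$ is a Laurent polynomial in $\Y$ in which the frozen minors have nonnegative exponents.
\end{itemize}
The Laurent monomials in $\Y$ form a basis of a quantum torus $T\supseteq B$. We write $y^m$ for the ordered Laurent monomial with leading exponent $m$. The lexicographically largest $m$ occurring in $b\in B$ is $\lt(b)$.

Call a set of cells \emph{convex} if, together with $(i,j)$ and $(l,m)$ where $i\le l$ and $j\le m$, it contains the block between them.

\begin{lemma}\label{lem:growth}
Order the cells of $B$ so that every initial segment is convex. For a cell $z$, let $\Lambda_z$ be the initial segment ending at $z$. Let $y_z$ be the minor whose leading exponent is the indicator of the part of the diagonal through $z$ that lies in $\Lambda_z$. Then the $y_z$ form a cluster.
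\end{lemma}

\begin{proof}
By convexity, the block of $y_z$ lies in $\Lambda_z$ and has $z$ as its first or last cell, and no cell of $\Lambda_z$ is strictly northwest or southeast of it. So $y_z$ quasi-commutes with the generators in $\Lambda_z$. By \eqref{eq:cross}, $\Omega(\lt y_z,\cdot)$ depends only on the weight on any block inside $\Lambda_z$. Hence $y_z$ quasi-commutes with the earlier minors.

By (M2), $y_z$ is a nonzero multiple of $y^-x_z$ plus a polynomial in earlier generators. Here $y^-$ is the preceding minor on the same diagonal, or $1$, and it is not frozen. The remaining assertions follow by induction.
\end{proof}

Next let $B$ have $h$ columns and at least two rows, and let $B'$ be obtained by deleting row $r$. Let $g_c$ be the frozen minor of $B$ through $(r,c)$. For $2\le c\le h$, let $P_c$ be the frozen minor of $B'$ whose diagonal consists of the cells $(r-i,c-i)$ and $(r+i,c+i-1)$ with $i\ge1$. Put $P_1=P_{h+1}=1$. Let $Q'$ be the graded division ring obtained from $B'$ by inverting all nonzero weight-homogeneous elements.

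\begin{lemma}\label{lem:insert}
{\rm(1)} Each $x_{rj}$ can be written as $\sum_c\kappa_cg_c$ with $\kappa_c\in Q'$ homogeneous and $\kappa_cP_cP_{c+1}\in B'$. If $\ell>0$, then $P_c^\ell$ quasi-commutes with all generators of $B$.

{\rm(2)} If $\Y'$ is a cluster of $B'$, then $\Y'\cup\{g_1,\dots,g_h\}$ is a cluster of $B$.

The same statements hold for columns.
\end{lemma}

\begin{proof}
Leading exponents show that the part of $B$ of degree one in row $r$ is the free module $\bigoplus_jB'x_{rj}$, and that the $g_c$ are independent in it. So $x=x_{rj}$ has an expansion $\sum\kappa_cg_c$ over $Q'$. Put $x_{\ge c}=\sum_{i\ge c}\kappa_ig_i$. Evaluating on the $\theta_{ij}$ with \eqref{eq:cross} shows that, for $2\le c\le h$,
\[
\Omega(\lt P_c,m)=\chi(\wt m)\,\lambda^{\sum_{i\ge c}m_{ri}}
\]
for a character $\chi$ of the weights. Since $P_c$ quasi-commutes with every $\kappa_i$ and $g_i$,
\[
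P_cxP_c^{-1}=\chi(\wt x)\big(x+(\lambda-1)x_{\ge c}\big).
\]
Iterating gives the assertion about $P_c^\ell$. As $\lambda\ne1$, we also obtain $x_{\ge c}P_c\in B$. Now $\kappa_cg_c=x_{\ge c}-x_{\ge c+1}$, so $\kappa_cP_cP_{c+1}g_c\in B$. By (M2), multiplying $\kappa_cP_cP_{c+1}$ by any cofactor of row $r$ in $g_c$ gives an element of $B'$. The first and last cofactors have disjoint leading supports, so Lemma~\ref{lem:coprime} proves (1).

A frozen minor of $B$ is either some $g_c$, or a frozen minor of $B'$ different from all $P_c$. Also $\lt(g_c)$ meets row $r$ only at $(r,c)$. Thus (2) follows from (1).
\end{proof}

Starting from a single cell, we see that every generator belongs to some cluster.

\section{From automorphisms to roots}\label{sec:roots}

An \emph{additive action} on an algebra $R$ is an algebra homomorphism $e=\sum_je_j\eps^j:R\to R[[\eps]]$ with $e_0=\mathrm{id}$ and $e_ie_j=\binom{i+j}{i}e_{i+j}$. It is \emph{polynomial} if $e(R)\subseteq R[\eps]$. Three facts are immediate:
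\begin{itemize}
\item if $e(b)$ is a polynomial, its top coefficient is fixed by $e$;
\item for a polynomial action on a domain, the factors of a nonzero fixed element are fixed;
\item the least $j>0$ with $e_j\ne0$ divides out no binomial coefficient, that is, $\binom ji=0$ in $\kk$ for $0<i<j$; so $j$ is $1$ or a power of $\operatorname{char}\kk$.
\end{itemize}

Suppose $R$ is graded by a totally ordered lattice and is generated by finitely many homogeneous elements $y$, and possibly their inverses. Let $e$ be nontrivial, with every $e(y)$ polynomial. The \emph{slope} $\rho$ is the largest $\gamma/j$ such that $j>0$ and some $e_j(y)$ has a nonzero component of degree $\deg y+\gamma$. Since $e$ is multiplicative, $e_j$ raises all degrees by at most $j\rho$. The components $\bar e_j$ of degree exactly $j\rho$ therefore form a nontrivial additive action $\bar e$, which we call the \emph{top part} of $e$.

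\begin{lemma}\label{lem:action}
If $A$ has a nongraded automorphism, then it has a nontrivial polynomial additive action $e$ such that $e_j$ shifts weights by $j\mu$, for a rational weight $\mu$ of positive total degree.
\end{lemma}

\begin{proof}
Take a unipotent automorphism $\phi\ne\mathrm{id}$, and write $\phi=\sum\phi_d$, where $\phi_d$ raises degrees by $d$. Then $\phi(s)=\sum s^d\phi_d$ is an automorphism of $A[s]$; its inverse is obtained in the same way from $\phi^{-1}$. Put
\[
c(s,\eps)=\phi(s)^{-1}\phi(s+\eps)=\mathrm{id}+\sum_{i\ge0,\ j\ge1}c_{ij}s^i\eps^j .
\]
Here $c_{ij}$ raises degrees by $i+j$, and $c(0,1)=\phi$. Let $\kappa$ be the largest $i/j$ for which $c_{ij}$ is nonzero on a generator. Give $s$ degree $1$, and give $\eps,\eps'$ degree $-\kappa$. By multiplicativity all terms of $c$ have degree at most $0$, and replacing $s$ by $s+\eps$ does not change the terms of degree $0$. Taking these terms in
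\[
c(s,\eps+\eps')=c(s,\eps)\,c(s+\eps,\eps')
\]
shows that $\mathrm{id}+\sum_jc_{\kappa j,j}\eps^j$ is a nontrivial polynomial additive action. Its $j$-th coefficient raises degrees by $(\kappa+1)j$. Now take its top part for any total order on the weight lattice.
\end{proof}

Let $e$ be such an action on a rectangle $B$, and let $\Y$ be a cluster of $B$ with torus $T$. The action extends to $T$, because each $e(y)$ with $y\in\Y$ is invertible in $T[[\eps]]$. Grade $T$ by the exponents $m$ of the $y^m$, and choose a total order on the exponent lattice. Let $\bar e$ be the top part, $\rho$ the slope, and $d$ the least positive integer for which $u=d\rho$ is integral.

\begin{lemma}\label{lem:root}
{\rm(1)} The integer $d$ is $1$ or a power of $\operatorname{char}\kk$, $\wt(u)=d\mu$, and $\Omega(u,\cdot)$ is trivial on the exponent lattice of $B$.

{\rm(2)} For the lexicographic order, $u$ has one entry $u_{rc}=-1$ and no other negative entry, and $\deg_\eps\bar e(y)=d\cdot\lt(y)_{rc}$ for all $y\in\Y$. In particular, $\lt(e_d(f))=\lt(f)+u$ for the frozen minor $f$ through $(r,c)$.
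\end{lemma}

\begin{proof}
(1) We have $\bar e_j=0$ unless $d\mid j$, which gives the assertion about $d$. The weight of $u$ is clear. Let $a$ be the integral linear form with $d\,a(\lt y)=\deg_\eps\bar e(y)$ for $y\in\Y$. If $\bar e(y^m)$ is a polynomial, then clearing denominators shows that its degree is $d\,a(m)$. Its top coefficient is then a nonzero multiple of $y^{m+a(m)u}$. This coefficient is fixed by $\bar e$, so $a(m+a(m)u)=0$. Choosing $y^m\in\Y$ with $a(m)>0$ gives $a(u)=-1$.

The top coefficients of the $\bar e(y)$ satisfy the same commutation relations as the $y\in\Y$. Hence the linear map $m\mapsto m+a(m)u$ preserves $\Omega$. It sends $u$ to $0$, so $\Omega(u,\cdot)=1$.

(2) The largest exponent in $x_{ij}$ is $E_{ij}$. So the component of $e_k(x_{ij})$ of degree $E_{ij}+k\rho$ is a fixed nonzero multiple of $\bar e_k(y^{E_{ij}})$, and there are no larger components. Thus $\bar e(y^{E_{ij}})$ is a polynomial, $a(E_{ij})\ge0$, and $E_{ij}+a(E_{ij})u$ is the leading exponent of an element of $B$. In particular, this matrix is nonnegative.

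Since $a(u)=-1$, some cell has $a(E_{rc})>0$ and $u_{rc}<0$. Nonnegativity now forces $a(E_{rc})=1$, $u_{rc}=-1$, and $u_{ij}\ge0=a(E_{ij})$ at every other cell.
\end{proof}

\begin{lemma}\label{lem:corner}
If a nontrivial additive action on $A$ fixes all generators except $x_{rc}$, then $(r,c)$ is $(1,1)$ or $(n,n)$.
\end{lemma}

\begin{proof}
Otherwise $x_{rc}$ is one of the factors in the term $(\lambda-1)p_{li}x_{im}x_{lj}$ of some relation \eqref{eq:rel}. The other three generators in that relation are fixed. Since $A$ is a domain, so is $x_{rc}$.
\end{proof}

\begin{proposition}\label{prop:generic}
If $\lambda$ is not a root of unity, then every automorphism of $A$ is graded.
\end{proposition}

\begin{proof}
Suppose not, and take $e$ from Lemma~\ref{lem:action}. Since $L\cap K=0$, at most one element of $\Q L$ has weight $\mu$. So the slope is the same for all clusters and all orders. Comparing an order with its opposite shows that $e=\bar e$ on every cluster.

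The matrix $u$ of Lemma~\ref{lem:root}(2) is constant along diagonals, so $(r,c)$ is $(1,n)$ or $(n,1)$. The only minor whose leading exponent contains this cell is $x_{rc}$. Hence $e$ fixes every other member of every cluster, and in particular every other generator. This contradicts Lemma~\ref{lem:corner}.
\end{proof}

\section{Necessity of admissibility}\label{sec:necessity}

From now on $\ell>0$, and congruences are modulo $\ell$. The following condition is used in both directions of the proof.

\begin{itemize}
\item[$(*)$] There are a nonnegative $\gamma\in W$ with support $I$, a matrix $u\in L$ supported in $I\times I$ with $|u|\ne0$, and $1\le k\le n$, such that $u\equiv-1$ on the diagonal of $f_k$, and $I$ contains $1,\dots,\min(k+1,n)$ and $n-k+1,\dots,n$.
\end{itemize}
If $n\ge3$, then $(*)$ forces $|I|\ge3$.

\begin{lemma}\label{lem:star}
If $(*)$ holds, then $L$ contains a row-admissible matrix. When $k=n$, it can be taken row-admissible at $(1,1)$ or $(n,n)$.
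\end{lemma}

\begin{proof}
Let $S=\sum_i\gamma_i$. If $k<n$, put $(r,c)=(k,n)$. If $k=n$, take $r=c\in\{1,n\}$ with $\gamma_r$ as small as possible. The guard cells lie in $I\times I$.

For $n\ge3$ we have $\gamma_r+\gamma_c<S$. Define a matrix $b$ by $b_{rc}=0$ and, for $i\ne r$ and $j\ne c$,
\[
b_{rj}=\frac{\gamma_r\gamma_j}{S-\gamma_c},\qquad b_{ic}=\frac{\gamma_i\gamma_c}{S-\gamma_r},\qquad b_{ij}=\frac{\gamma_i\gamma_j(S-\gamma_r-\gamma_c)}{(S-\gamma_r)(S-\gamma_c)}.
\]
It has weight $(\gamma,\gamma)$ and is positive on the rest of $I\times I$. For $n=2$ we have $W=\Q^2$, and we take any $b$ with this sign pattern.

Add to $u$ an element of $\ell K$ supported in $I\times I$ so that the entry at $(r,c)$ becomes $-1$. Then add a large multiple of $b$ lying in $L$, which exists by Lemma~\ref{lem:L}(2).
\end{proof}

In the rest of this section, $e$ is an action on $A$ as in Lemma~\ref{lem:action}. Let $d$, $u$, $(r,c)$ and $f$ be given by Lemma~\ref{lem:root}(2), and put $\wt(u)=(\alpha,\beta)$. Then $d$ is prime to $\ell$, $|u|>0$, and $\alpha,\beta\in W$. The proofs below remain valid with rows and columns interchanged.

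\begin{lemma}\label{lem:frozen}
Let $g$ be a frozen minor of $A$.

{\rm(1)} If $e_j\ne0$, then $\Omega(\lt g,m)=1$ for every $m$ of weight $j\mu$.

{\rm(2)} If $u\equiv0$ on the diagonal of $g$, then $e(g)=g$.
\end{lemma}

\begin{proof}
Let $h$ be the torus automorphism with $gx=h(x)g$. As $e$ extends to an automorphism of $A[\eps]$, the element $e(g)$ is normal there. For $x\in A$, write $e(g)x=x'e(g)$. Degrees in $\eps$ give $x'\in A$, and setting $\eps=0$ gives $x'=h(x)$. Comparing with $e(g)e(x)=e(h(x))e(g)$ shows that $h$ commutes with $e$. This is (1).

For (2), let $z\ne0$ have weight $\wt(g)+j\mu$ and satisfy $zx=h(x)z$ for all $x$; each nonzero $e_j(g)$ is such an element. Then $m=\lt(z)-\lt(g)$ lies in $L$, and $dm-ju\in L\cap K=\ell K$. Hence $m\equiv0$ on the diagonal of $g$. Since the entries there are at least $-1$, we get $m\ge0$. Subtracting from $z$ the product of $g$ with a central homogeneous element of leading exponent $m$ lowers $\lt(z)$. By induction $z\in gA$. So the top coefficient of $e(g)$ is a fixed element with $g$ as a factor, and $g$ is fixed.
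\end{proof}

\begin{lemma}\label{lem:row}
Suppose $\alpha_r\le0$. Then $e$ fixes every generator outside row $r$, and $u$ is positive in the guard cells of $(r,c)$.
\end{lemma}

\begin{proof}
Let $A'$ be the rectangle obtained by deleting row $r$. If $\alpha_r<0$, then $e$ fixes $A'$ for reasons of weight. If $\alpha_r=0$, then $e$ restricts to $A'$. Suppose this restriction is nontrivial, and let $d',u'$ be given by Lemma~\ref{lem:root}(2) for $A'$. The form $\Omega(u',\cdot)$ is trivial on the exponents of $A'$, and also on the $\lt(g_j)$ by Lemma~\ref{lem:frozen}(1). So $u'\in L$, and $d'u\equiv du'$. At the cell $(r,c)$ this says $-d'\equiv0$, a contradiction. Hence $e$ fixes $A'$, and $e_d$ is $A'$-bilinear.

Use the notation of Lemma~\ref{lem:insert}, so that $f=g_c$. Let $f'$ be $g_{c-1}$ or $g_{c+1}$, and let $P$ be $P_c$ or $P_{c+1}$, respectively. The guard cells on the diagonal of $f'$ lie in the support of $\lt(P)$. If $u\not\equiv0$ on that diagonal, there is nothing to prove. Otherwise $e(f')=f'$, and it suffices to show that $\lt(P)\le\lt(e_df)=\lt(f)+u$ entrywise.

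Let $G$ be the larger of $f$ and $f'$. The smaller is $G_{s;j}$, where $(s,j)$ is the lower left or upper right corner of $G$ and $s\ne r$, and $P=G_{r;j}$. Applying $e_d$ to (M3) gives a linear relation with nonzero coefficients among
\[
P\,e_d(G_{s;j'}),\qquad G_{r;j'}\,e_d(G_{s;j}),\qquad e_d(G)\,G_{rs;jj'} .
\]
If $f=G_{s;j}$, the third term vanishes, and we take $j'$ to be the extreme column opposite to $j$. If $f=G$, the second term vanishes, and we take $j'$ adjacent to $j$. In both cases the minor multiplying $e_d(f)$ has leading support disjoint from that of $P$. Comparing leading exponents gives the required inequality.
\end{proof}

\begin{lemma}\label{lem:neighbor}
If $f=f_k$ with $k<n$, then $\alpha_{k+1}>0$ or $\beta_{n-k}>0$.
\end{lemma}

\begin{proof}
Put $s=k+1$ and $t=n-k$. Since $r\ne s$ and $c\ne t$, failure of the lemma means that row $s$ and column $t$ of $u$ vanish. Then $e(f_{k+1})=f_{k+1}$ by Lemma~\ref{lem:frozen}(2). Moreover, $e$ preserves each space $A_{(i,j)}$ of elements of degree $i$ in row $s$ and degree $j$ in column $t$. Leading exponents give
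\[
A_{(1,1)}=A_{(0,0)}x_{st}\oplus M,\qquad M=A_{(1,0)}A_{(0,1)}.
\]
Modulo $M$, the minor $f_{k+1}$ is a nonzero multiple of $f_kx_{st}$ by (M2). Modulo $M[\eps]$ we may write $e(x_{st})=bx_{st}$ with $b\in A_{(0,0)}[\eps]$. Since $e$ preserves $M$, we obtain $f_k=e(f_k)b$. So $f_k$ is fixed, contrary to $e_d(f)\ne0$.
\end{proof}

\begin{proposition}\label{prop:necessary}
The lattice $L$ contains an admissible matrix.
\end{proposition}

\begin{proof}
{\bf Case 1: $\alpha_r\le0$ and $\beta_c\le0$.} By Lemma~\ref{lem:row} and its column version, $e$ fixes all generators except $x_{rc}$. By Lemma~\ref{lem:corner}, $(r,c)$ is $(1,1)$ or $(n,n)$. These cells have no guard cells, so $u$ is admissible.

{\bf Case 2: $\alpha_r\le0<\beta_c$, or the transposed situation.} The guard entries are positive by Lemma~\ref{lem:row}. If $\alpha_r=-1$, the rest of row $r$ is zero. Then $u\equiv0$ on the diagonals of the guard cells, so the guard entries are at least $\ell$. If $\alpha_r=0$, then $\alpha,\beta\ge0$. The matrix $(\alpha_i\beta_j)$ vanishes on row $r$ and is positive in the guard cells. Adding a large multiple of it that lies in $L$ makes $u$ admissible.

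{\bf Case 3: $\alpha_r>0$ and $\beta_c>0$.} Put $\gamma=\alpha+\beta$, and let $I$ be its support. Then $u$ is supported in $I\times I$, and $I$ contains the rows and columns of $f$. If $f=D$, then $(*)$ holds. Otherwise, by Lemma~\ref{lem:neighbor} or its transpose, $I$ also contains the row or the column adjacent to the block of $f$. After a standard isomorphism $(*)$ holds, and Lemma~\ref{lem:star} applies.
\end{proof}

\section{Construction of nongraded automorphisms}\label{sec:construction}

An admissible $u\in L$ has $|u|>0$. Indeed, suppose it is row-admissible at $(r,c)$. If this cell is not $(1,1)$ or $(n,n)$, then column $c$ contains a guard cell, so its sum is positive. Otherwise $|u|\ge(n-1)(\ell-1)-1\ge0$. Equality would force $n=2$ and $u=\pm(E_{22}-E_{11})$, whereas $\Omega(E_{22}-E_{11},E_{12})=\lambda$.

\begin{lemma}\label{lem:elementary}
Let $u\in L$ be row-admissible at $(r,c)$, with weight $(\alpha,\beta)$. If $(r,c)$ is $(1,1)$ or $(n,n)$, or if $\alpha_r\le0$, then $A$ has a nongraded automorphism.
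\end{lemma}

\begin{proof}
Let $f$ be the frozen minor through $(r,c)$. For each other frozen minor $g$, let $t_g\in[0,\ell-1]$ be the residue of $u$ on its diagonal. Put $F=\prod_{g\ne f}g^{t_g}$.

Suppose $(r,c)=(1,1)$; the cell $(n,n)$ is symmetric. There is an element
\[
z=D_{1;1}^{\,\ell-1}\,F\prod_{(i,j)\ne(1,1)}x_{ij}^{\ell w_{ij}},\qquad w_{ij}\ge0,
\]
with $\lt(z)=u+E_{11}$. It does not involve $x_{11}$, and $x_{ij}z=\Omega(E_{ij},E_{11})zx_{ij}$ for all $(i,j)\ne(1,1)$. By \eqref{eq:rel}, the assignments $x_{11}\mapsto x_{11}\pm z$, with the other generators fixed, define mutually inverse automorphisms.

Now suppose $\alpha_r\le0$, and use Lemma~\ref{lem:insert} for row $r$. The entries of $u$ in row $r$ are smaller than $\ell$. The support of $\lt(P_cP_{c+1})$ consists of the guard cells and the cells on the diagonal of $f$ other than $(r,c)$, each with multiplicity one. By admissibility there is an element
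\[
z=(P_cP_{c+1})^\ell\,F\prod_{i\ne r,\ j}x_{ij}^{\ell w_{ij}},\qquad w_{ij}\ge0,
\]
with $\lt(z)=u+\lt(f)$. It quasi-commutes with all generators, with the same scalars as $f=g_c$.

The ring generated by $Q'$ and $g_1,\dots,g_n$ is an iterated skew polynomial ring containing $A$, and $z$ does not involve the variable $g_c$. Hence $f\mapsto f\pm z$ define inverse automorphisms of this ring that fix $Q'$ and the other $g_j$. They send $x_{rj}$ to $x_{rj}\pm\kappa_cz$, which lies in $A$ by Lemma~\ref{lem:insert}(1).

In both cases the automorphism is not graded, because $|u|>0$.
\end{proof}

For the remaining case we need a cluster adapted to a prescribed direction of weights.

\begin{lemma}\label{lem:weights}
Consider an $N\times N$ rectangle with $N\ge3$, and let $f=f_k$ be its upper right frozen minor of size $k<N$. Let $V\subseteq\Q^N$ be a subspace containing a vector with positive entries. Assume $k\ge2$ or $\dim V\ge2$. Then Lemmas~\ref{lem:growth} and~\ref{lem:insert} yield a cluster $\Y'$ for which there are positive integers $b_y$ with
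\[
\sum_{y\in\Y'\setminus\{f\}}b_y\wt(y)\in V\times V .
\]
\end{lemma}

\begin{proof}
It suffices to write an element of $V\times V$ as a positive rational combination of the weights of some members of $\Y'\setminus\{f\}$, where these weights span the weight space. A small perturbation then makes every coefficient positive. In this proof $D$ and the $f_s$ refer to the given rectangle.

{\bf Case 1: $k\ge2$.} Take a positive $\gamma\in V$, and $o\in\{1,N\}$ with $2\gamma_o<\sum_i\gamma_i$. For $1\le i<N$ and $1<j\le N$, put
\[
\xi_{ij}(\alpha,\beta)=\alpha_1+\dots+\alpha_i-\beta_j-\dots-\beta_N .
\]
This form is nonzero on $\wt(D)$ if $i+j\ne N+1$, and nonzero on $\wt(D_{o;o})$ if $i+j=N+1$. Subtract small positive multiples of these two weights from $(\gamma,\gamma)$ to obtain a positive weight $w$ on which no $\xi_{ij}$ vanishes.

Starting at the upper right cell, repeatedly subtract the largest possible multiple of the weight of the current cell, and delete the exhausted row or column. As no $\xi_{ij}$ vanishes, this writes $w$ as a positive combination of the weights of $2N-1$ cells. They form a path from $(1,N)$ to $(N,1)$, and their weights are a basis. The path avoids $(o,o)$, since otherwise row $o$ and column $o$ would carry the whole of $w$.

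Order the cells as follows: first the path, then the cells northwest of it in reverse lexicographic order, then those southeast of it in lexicographic order. If $o=1$, interchange the last two groups. All initial segments are convex, and $(o,o)$ comes last. The cluster of Lemma~\ref{lem:growth} contains the generators on the path, $D_{o;o}$ and $D$, none of which is $f$.

{\bf Case 2: $k=1$.} On the positive vectors of $V$ with sum $1$, the minimum entry is a nonconstant concave function. So there are such vectors $\alpha$ and $\beta$, with $\alpha$ fixed and $\beta$ as close to $\alpha$ as we wish, for which $\min\alpha<\min\beta$. Consider the linear form
\[
\xi(\alpha,\beta)=\textstyle\sum_i\alpha_i-\alpha_1-\beta_N .
\]
Its value at our pair is close to $\sum_{1<i<N}\alpha_i$.

Choose $s$ with $\alpha_s=\min\alpha$, taking $1<s<N$ if possible, and otherwise $s=N$ if possible. Let $B'$ be obtained by deleting row $s$. Subtract $\sum c_g\wt(g)$ from $(\alpha,\beta)$, where $g$ runs over the frozen minors other than $f$ that meet row $s$, and the $c_g$ are positive with sum $\alpha_s$.

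The result is a positive weight of $B'$. For columns this follows from $\alpha_s<\min\beta$. For rows, either $s=1$ is the only minimal index, or $s\ge2$ and each other row is missed by one of the $g$. If $s\ne1$, we can also keep $\xi$ positive by putting almost all of $\alpha_s$ on one minor. For $1<s<N$ use $f_s$, on which $\xi=s-2<N-2$. For $s=N$ use $x_{N1}$, on which $\xi=1$, and note that $\alpha_N<\alpha_2$.

Next subtract small positive multiples of the weights of the frozen minors of $B'$ other than $f$, and call the result $w$. The weights of all frozen minors of the $(N-1)\times N$ rectangle $B'$ span its weight space. Indeed, if $\sum a_i\alpha_i+\sum b_j\beta_j$ vanishes on them, then $a_i=-b_{N+1-i}=-b_{N-i}$ for all $i<N$, so this form is zero on weights. If $s\ne1$, then $\wt(f)=\wt(D)-\wt(D_{1;N})$, and both these minors meet row $s$. Therefore, as the coefficients vary, $w$ fills an open set. Choose $w$ \emph{generic}, meaning outside every proper subspace spanned by weights of minors of $B'$.

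Now shrink $B'$ step by step. While the current rectangle contains the cell $(1,N)$, use its upper right $2\times2$ minor. This minor exists because $\xi>0$, and $\xi$ vanishes on it. Otherwise use the upper right generator. Subtract the largest possible multiple of the weight of the chosen minor. Until a single cell remains, genericity implies that exactly one row or column is exhausted, and that the remainder is generic for the rectangle obtained by deleting it.

This writes $w$ as a positive combination of weights of minors other than $f$, and by genericity these weights span. Reinsert the deleted rows and columns in reverse order, ending with row $s$. Every minor we subtracted is frozen at some stage, so it lies in the cluster given by Lemma~\ref{lem:insert}(2).
\end{proof}

\begin{lemma}\label{lem:lift}
If $(*)$ holds with $k<n$, then $A$ has a nongraded automorphism.
\end{lemma}

\begin{proof}
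Let $V$ be the space of vectors of $W$ supported in $I$. Suppose $n\ge3$ and $k=\dim V=1$. Then the row and column sums of $u$ coincide, so $u_{12}\equiv1$ by Lemma~\ref{lem:L}(3). Thus $u$ is nonzero on the whole superdiagonal, and $I=\{1,\dots,n\}$. In this case we replace $(u,k)$ by $(-u,n-1)$.

Put $f=f_k$. Lemma~\ref{lem:weights} now gives a cluster $\Y'$ of the rectangle $I\times I$; for $n=2$ any cluster will do, as $V=\Q^2$. Insert the missing rows and columns to obtain a cluster $\Y\supseteq\Y'$ of $A$. Each new minor is frozen in an intermediate rectangle in which $f$ is also frozen. So its leading support is disjoint from that of $f$. Write $v_f(m)$ for the exponent of $f$ in $y^m$.

{\bf Step 1: A central monomial.} Modulo $\ell$, the matrix $u$ is a combination of leading exponents of frozen minors, so $v_f(u)\equiv-1$. In the rectangle $I\times I$, let $f^*$ be the frozen minor complementary to $f$ and $D_I$ the determinant. Then $\lt(f)+\lt(f^*)-\lt(D_I)$ lies in $K$ and has $v_f=1$. Add a multiple of $\ell$ times this matrix to $u$ to make $v_f=-1$. Then add a large multiple of $\sum b_y\lt(y)$ lying in $L$. We obtain a central monomial $\zeta$ in $\Y'$ with exponent $-1$ on $f$ and arbitrarily large exponents on all other members of $\Y'$.

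{\bf Step 2: Controlling denominators.} Write a generator as $x=\sum_{i\ge0}x_i$, where $x_i$ collects the terms of its Laurent expansion with $v_f=i$. We claim that $x_iy\in A$ for some monomial $y$ in $\Y'$ with nonnegative exponents.

Let $A_t$ be the algebra over $\kk(t)$ with $\lambda$ replaced by an indeterminate $t$, and let $\Omega_t$ be its bicharacter. The constructions of Section~\ref{sec:clusters} do not depend on the parameters, so $\Y$ is also a cluster of $A_t$. On matrices supported in $I\times I$, the form $v_f(m)-m_{kn}$ vanishes on the indicator of each diagonal of that rectangle. It is therefore an integral combination of differences of consecutive entries on these diagonals. By \eqref{eq:cross} there is $m_0\in K$, supported in $I\times I$, with
\[
\Omega_t(m_0,m)=t^{v_f(m)-m_{kn}}
\]
for all such $m$. This identity also holds for the leading exponents of the new minors, where both sides are $1$. So it holds for all $m$.

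By \eqref{eq:cross} again, $\Omega_t(E_{k+1,n}-E_{kn},m)=\chi(\wt m)\,t^{m_{kn}}$ for a character $\chi$. Since $k+1\in I$, the matrix $m_0+E_{k+1,n}-E_{kn}$ is the exponent of a Laurent monomial in $\Y'$. Conjugation by this monomial multiplies the component $x_i$ of the generator $x\in A_t$ by $\chi(\wt x)\,t^i$.

Let $U$ be the space of Laurent polynomials $b$ such that $by\in A_t$ for some monomial $y$ in $\Y'$ with nonnegative exponents. It is stable under $b\mapsto y'by'^{-1}$ for $y'\in\Y'$. These maps are diagonalizable, so $U$ is stable under their inverses too. The eigenvalues $\chi(\wt x)t^i$ are distinct and $x\in U$, so $x_i\in U$. This is the claim for $A_t$.

To specialize, let $R=\kk[t]_{(t-\lambda)}$, and let $A_R$ be the $R$-span of the ordered monomials of $A_t$. Monomials in $\Y$ with nonnegative exponents lie in $A_R$. They have distinct leading exponents and unit leading coefficients. Hence the Laurent expansion of $x$ has coefficients in $R$, and it reduces to the expansion in $A=A_R/(t-\lambda)$. Suppose $x_iy\in A_t$. Multiplying by a suitable monomial in $\Y$ moves this element into $A_R$. Since $A$ is a domain, $x_iy$ already lies in $A_R$. Reduction modulo $t-\lambda$ proves the claim.

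{\bf Step 3: The automorphism.} Let $y_0$ be a monomial in $\Y'\setminus\{f\}$ with large exponents, and put $\kappa=f^{-i}x_iy_0$. By Step 2 and the normality of $f$, multiplying $\kappa$ by a power of $f$ gives an element of $A$. So does multiplying it by a suitable monomial in $\Y\setminus\Y'$. By Lemma~\ref{lem:coprime}, $\kappa\in A$.

Choose $\zeta$ in Step 1 so that $z=\zeta f$ is divisible by $y_0$ and $\deg z>\deg f$. The Laurent polynomials with $v_f\ge0$ form a skew polynomial ring in $f$, and $f\mapsto f\pm z$ define inverse automorphisms of it. They send $x$ to $\sum_ix_i(1\pm\zeta)^i$. For $1\le j\le i$, the element $x_i\zeta^j$ is a scalar multiple of $f^{i-j}(f^{-i}x_i)z^j$, which lies in $A$. So both maps preserve $A$, and they are not graded.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Necessity follows from Lemma~\ref{lem:action} and Propositions~\ref{prop:generic} and~\ref{prop:necessary}.

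Conversely, let $u\in L$ be admissible, with weight $(\alpha,\beta)$. After a standard isomorphism we may assume that it is row-admissible at a cell $(r,c)$ on the diagonal of some $f_k$. By Lemma~\ref{lem:elementary}, we may assume that $\alpha_r>0$ and that $(r,c)$ is not $(1,1)$ or $(n,n)$. Then column $c$ contains a guard cell, so $\beta_c>0$.

Put $\gamma=\alpha+\beta$, which lies in $W$. Its support $I$ contains every row and column in which $u$ has a nonzero entry. These include the rows and columns of $f_k$. If $k<n$, they also include row $k+1$, because $(k+1,n)$ is a guard cell. So $(*)$ holds. Apply Lemma~\ref{lem:lift} if $k<n$, and Lemmas~\ref{lem:star} and~\ref{lem:elementary} if $k=n$.

The last assertion of the theorem follows from \eqref{eq:jin}.
\end{proof}

\section{Specializations and examples}\label{sec:special}

\begin{corollary}\label{cor:PI}
Suppose $\lambda$ and all $p_{ij}$ are roots of unity. Then $A$ has a nongraded automorphism if and only if some element of $L$ has an entry prime to $\ell$. This is always the case when $n$ is odd and $\ell$ is a prime power.
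\end{corollary}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:main}. Conversely, given such an element, pass to a multiple and add an element of $\ell K$ to make the entry equal to $-1$. Since $L$ has finite index, the other entries can then be made as large as we wish.

The finite group $\Z^{n\times n}/L$ carries a nondegenerate alternating pairing, so its $\varpi$-rank is even for every prime $\varpi$. If $n$ is odd, this rank is less than $n^2$, and so $L\not\subseteq\varpi\Z^{n\times n}$.
\end{proof}

The next corollary contains both $2\times2$ results of \cite{GL} recalled in the introduction in their explicit forms: the case $j=-1$, and the case where $p$ and $\lambda p$ have coprime orders.

\begin{corollary}
Let $n=2$ and $p=p_{21}$. Then $A$ has a nongraded automorphism if and only if $p$ has finite order $N$ and $\lambda p=p^j$ for an integer $j$ with $j^2\equiv1\pmod N$.
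\end{corollary}

\begin{proof}
An admissible element of $L$ forces $W\ne0$. So either condition implies that $\lambda$ and $p$ are roots of unity, and Corollary~\ref{cor:PI} applies. Put $s=p^{-1}$ and $t=\lambda p$, so that $\lambda=st$. A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ lies in $L$ exactly when
\[
s^bt^c=s^ct^b=s^{-a-c}t^{c+d}=s^{b+d}t^{-a-b}=1 .
\]
If some prime divides the orders of $s$ and $t$ to different powers, then it divides $\ell$ and each of $a,b,c,d$. In that case both conditions fail.

Otherwise $t=s^i$ with $i$ a unit modulo $N$, and the equations become
\[
b\equiv-ic,\qquad a\equiv id+(i-1)c,\qquad(i^2-1)c\equiv(i^2-1)d\equiv0\pmod N .
\]
The integer $N/\gcd(N,i^2-1)$ divides all four entries, and it divides $\ell=N/\gcd(N,i+1)$. If it equals $1$, there is a solution with $c=1$. Take $j=-i$.
\end{proof}

\begin{example}\label{ex:mixed}
Let $n=3$, let $q$ have odd order $\ell\ge3$, and let $\omega\in\kk^*$ have infinite order. For a nonzero $\alpha\in\Z^3$ with all $\alpha_i\equiv-1\pmod\ell$, put
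\[
\lambda=q^{-2},\qquad p_{21}=q\omega^{\alpha_3},\qquad p_{31}=q\omega^{-\alpha_2},\qquad p_{32}=q\omega^{\alpha_1}.
\]
Then $W=\Q\alpha$ and $\operatorname{diag}(\alpha)\in L$.

If $\alpha=(-1,\ell-1,\ell-1)$, this matrix is admissible. So $A$ has a nongraded automorphism, although its parameters are not all roots of unity.

If $\alpha=(\ell-1,-1,\ell-1)$, an admissible element of $L$ would have weight $(\alpha,\alpha)$. Its second row and second column would both be $(0,-1,0)$, which violates the guard condition. Hence $\Aut(A)=\HH$. In contrast, the quantum affine space with commutation scalars $\Omega(E_{lm},E_{ij})$ has the automorphism $x_{22}\mapsto x_{22}+(x_{11}x_{33})^{\ell-1}$. So the guard condition cannot be dropped from Theorem~\ref{thm:main}.
\end{example}

\end{document}
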